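\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\thesection{\ifcase\value{section}0\else\Roman{section}\fi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\newcommand\R{\mathbf R}
\newcommand\BB{\mathbb B}
\newcommand\J{\mathcal J}
\newcommand\W{\mathcal W}
\newcommand\Y{\mathcal Y}
\newcommand\E{\mathcal E}
\newcommand\D{\mathrm d}
\DeclareMathOperator\dist{dist}

\title{Nonconvex Young and rough differential inclusions:\\ measurable solutions under a sharp Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
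Benichou proved that the inclusion $\D z_t\in F(z_t)\D x_t$ has a global solution depending measurably on the data, when $x$ has finite $q$-variation with $q<2$ and $F$ is compact-valued and $\gamma$-Hölder with $\gamma>q-1$. We extend this theorem to weak geometric rough paths of any roughness $q\ge1$, the values of $F$ being then sets of jets. We also reach the critical exponent $\gamma=q-1$, under a Dini condition which we show to be necessary for every noninteger $q$. The values of $F$ need only be closed, the initial velocity can be prescribed, and maximal solutions exist on every open set. Finally, for each $0<\gamma<1$ we construct a $\gamma$-Hölder compact-valued map with no selection of finite $1/\gamma$-variation. This settles the remaining case of a question of Chistyakov and Galkin, and shows that the variation exponent of our velocities is optimal in the Young regime.
\end{abstract}

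\tableofcontents

\setcounter{section}{-1}
\section{Introduction and notations}
\subsection{Introduction}
Let $F$ be a set-valued map on an open set $U\subseteq\R^e$ and let $x$ be a continuous $d$-dimensional signal of finite $q$-variation. We look for solutions of
\begin{equation}\label{di}
\D z_t\in F(z_t)\,\D x_t,\qquad z_0=\xi,\tag{RDI}
\end{equation}
that is, for a path $z$ and a velocity $v$ with $v_t\in F(z_t)$ and $z=\xi+\int v\,\D x$. No convexity is assumed. Hence $F$ may have no continuous selection, and the problem does not reduce to a differential equation.
\smallskip

\emph{Results on inclusions.} Suppose that $q<2$ and that $F$ is compact-valued and $\gamma$-Hölder with $\gamma>q-1$. Bailleul, Brault and Coutin \cite{BBC} proved existence when $F$ is bounded on $\R^e$. Benichou \cite[Th.\,I.1.3]{Ben} removed boundedness and obtained a solution measurable in $(\xi,x)$, whose velocity has finite $p$-variation for all $p>q/\gamma$. He also obtained maximal solutions when $U$ is convex. For $2\le q<3$, the paper \cite{BBC} allows a set-valued drift, but the coefficient of the rough path is single-valued. Convex-valued maps can be treated with set-valued Young integrals \cite{MM,CMR}. We know of no earlier pathwise existence theorem for a nonconvex set-valued coefficient when $q\ge2$.
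\smallskip

\emph{Results on equations.} For a single-valued field, existence holds for every $q$ under $\mathrm{Lip}(\gamma)$ regularity with $\gamma>q-1$; see Davie \cite{Dav} for $q<3$ and Friz and Victoir \cite[Th.\,10.14]{FV} in general. Davie also showed that it can fail for $\gamma=q-1$, when $1<q<2$ or $2<q<3$.
\smallskip

We improve the theorem of \cite{Ben} as follows.
\begin{itemize}
\item The restriction $q<2$ is removed (Theorem \ref{main}). Our hypothesis is a set-valued form of Whitney's condition on jets. It is a Hausdorff continuity condition when $q<2$, and the usual smoothness condition when $F$ is single-valued.
\item The inequality $\gamma>q-1$ is replaced by a Dini condition at the exponent $q-1$. For noninteger $q$, this condition describes exactly the moduli of continuity which guarantee existence (Theorem \ref{sharp}).
\item The values of $F$ may be unbounded closed sets, $U$ need not be convex, and the initial velocity is part of the data.
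\item In the setting of \cite{Ben}, the velocity has finite \emph{weak} $q/\gamma$-variation, whereas finite $q/\gamma$-variation may be impossible (Theorems \ref{sel} and \ref{endpoint}).
\end{itemize}

Several ideas are borrowed. Choosing each velocity close to the velocity at a dyadic ancestor is the scheme of \cite{BBC}, which goes back to Filippov's method \cite[Ch.\,2]{AC}. The weak variation bound comes from a counting argument already present in \cite{BBC,Ben}, and our change of time follows \cite{Ben}. Regarding a rough integrand as a slowly varying polynomial is the point of view of Lyons and Yang \cite{LY}. The proof of Theorem \ref{sharp} adapts Davie's counterexamples.
\smallskip

The plan is the following.
\begin{itemize}
\item Section \ref{s1} gives the definitions and the statements.
\item Section \ref{s2} identifies the rough integral of a discontinuous path from dyadic data, at critical regularity.
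\item Section \ref{s3} proves the existence theorem, and Section \ref{s4} contains the counterexamples. The classical results we use are stated in Appendix \ref{apx}.
\end{itemize}

\subsection{Notations}
\emph{General notations.} We fix $T>0$, $q\ge1$ and $N=\lfloor q\rfloor$. The closed unit ball of $\R^e$ is $\BB$, and $h$ is the Hausdorff distance. For a vector-valued path, $z_{s,t}=z_t-z_s$. Path spaces carry the $\sigma$-algebra generated by the evaluations. The constant $C$ may change from line to line.
\smallskip

\emph{Subdivisions and variation.} A subdivision $\sigma$ of an interval $J$ is a finite subset of $J$. We write $[s,t]\in\sigma$ when $s<t$ are consecutive in $\sigma$, and $|\sigma|$ for the largest such $t-s$. For a path, or any function $f_{s,t}$ of two times, the $p$-variation and the weak $p$-variation are given by
\[
V_p(f,J)^p=\sup_\sigma\sum_{[s,t]\in\sigma}|f_{s,t}|^p,\qquad
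V_{p,\infty}(f,J)^p=\sup_{\sigma,\ \lambda>0}\lambda^p\,\#\{[s,t]\in\sigma:|f_{s,t}|>\lambda\}.
\]
Clearly $V_{p,\infty}\le V_p$. The $k$-th largest increment along $\sigma$ is at most $k^{-1/p}V_{p,\infty}$, so $V_{p'}\le CV_{p,\infty}$ for every $p'>p$.
\smallskip

\emph{Moduli.} A modulus is a continuous, concave, nondecreasing function $\mu:[0,\infty[\to[0,\infty[$ which vanishes exactly at $0$. Thus $\mu(\lambda r)\le\lambda\mu(r)$ for $\lambda\ge1$, and $r\le\mu(r)/\mu(1)$ for $r\le1$. We set
\[
\mu^*(r)=\sum_{n\ge0}\mu(2^{-n/q}r),\qquad \theta(r)=\sum_{n\ge0}(2^{-n/q}r)^{N-q}\mu(2^{-n/q}r).
\]
Then $\mu^*\le\theta$ on $]0,1]$, and $\theta(r)$ is comparable to $\int_0^r\mu(u)u^{N-q-1}\D u$, with constants depending only on $q$.
\smallskip

\emph{Rough paths.} Let $\W$ be the set of words $w$ in the letters $1,\dots,d$ with length $1\le|w|\le N$. Let $G$ be the group of signatures $g=(g^w)_{|w|\le N}$ of Lipschitz paths of $\R^d$, with its Carnot--Carathéodory norm $\|g\|$; see \ref{group}. For a path in $G$ we write $x_{s,t}=x_s^{-1}x_t$. The set $\mathcal V^q$ of continuous paths $x:[0,T]\to G$ of finite $q$-variation is the set of weak geometric $q$-rough paths. When $q<2$, the group $G$ is simply $\R^d$.

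For $Y\in\Y:=(\R^e)^\W$, $g\in G$ and $r>0$, put
\[
\langle Y,g\rangle=\sum_{w\in\W}Y^wg^w,\qquad
(\Gamma_gY)^w=\sum_{0\le|w'|\le N-|w|}Y^{w'w}g^{w'},\qquad
|Y|_r=\max_{w\in\W}r^{|w|-N}|Y^w|.
\]
Given paths $x$ in $G$ and $Y$ in $\Y$, we write
\[
\Xi_{s,t}=\langle Y_s,x_{s,t}\rangle,\qquad R_{s,t}=Y_t-\Gamma_{x_{s,t}}Y_s .
\]

\emph{Jets.} A jet is a polynomial map $P:\R^e\to\R^{e\times d}$ of degree less than $N$. Jets form a finite-dimensional space $\J$, with norm $|P|=\max_{k<N}|\nabla^kP(0)|$. For a smooth map $P$ with columns $P^1,\dots,P^d$, define $P^\emptyset=\mathrm{id}$ and $P^{iw}=(\nabla P^w)P^i$. By induction, for $w\in\W$ the vector $P^w(a)$ is a polynomial function of $(\nabla^kP(a))_{k<|w|}$. We set
\[
Y(a,P)=(P^w(a))_{w\in\W}\in\Y .
\]
For a path $(z,v)$ in $\R^e\times\J$, the symbols $\Xi$ and $R$ refer to $Y_t=Y(z_t,v_t)$. Thus $\Xi_{s,t}$ is the Euler step of order $N$ for the field $v_s$. When $q<2$ all this reduces to
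\[
\J=\R^{e\times d},\qquad \Xi_{s,t}=v_sx_{s,t},\qquad R_{s,t}=v_{s,t}.
\]

\section{Main results}\label{s1}
\subsection{Existence of a measurable selection of solutions at every roughness}
From now on $U\subseteq\R^e$ is open and the values of $F$ are nonempty closed subsets of $\J$.

\begin{defn}[solution]\label{defsol}
Let $x\in\mathcal V^q$ and let $I\subseteq[0,T]$ be a nondegenerate interval containing $0$. A solution of \eqref{di} on $I$ is a pair $(z,v):I\to U\times\J$, with $z$ continuous and locally of finite $q$-variation, such that for all $\tau\in I$
\begin{equation}\label{sol}
v_\tau\in F(z_\tau)\qquad\text{and}\qquad z_\tau=\xi+\lim_{|\sigma|\to0}\sum_{[s,t]\in\sigma}\Xi_{s,t}.
\end{equation}
The limit is over the subdivisions of $[0,\tau]$ containing $0$ and $\tau$.
\end{defn}

We impose no regularity on $v$ here, so that our counterexamples apply to the widest class of solutions. The solutions we construct have the regularity required in \cite{BBC,Ben} whenever the hypotheses of those papers hold.

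\begin{defn}[regular set-valued map]
Let $\mu$ be a modulus and $H\ge1$. A map $F$ defined on $\BB$ is \emph{$(\mu,H)$-regular} if $F(0)$ contains a jet of norm at most $H$ and if, for all $a,b\in\BB$ and $P\in F(a)$, there is $Q\in F(b)$ with
\begin{equation}\label{W}
|\nabla^k(Q-P)(b)|\le H|b-a|^{N-1-k}\mu(|b-a|),\qquad 0\le k<N.\tag{W}
\end{equation}
A map $F$ defined on $U$ is \emph{locally $\mu$-regular} if for every $c\in U$ there are $\lambda>0$ and $H$ such that $c+\lambda\BB\subseteq U$ and the rescaled map
\[
F_{c,\lambda}(a)=\{\lambda^{-1}P(c+\lambda\,\cdot):P\in F(c+\lambda a)\},\qquad a\in\BB,
\]
is $(\mu,H)$-regular. It is \emph{uniformly $\mu$-regular} if $H$ can be taken independent of $c$. The radius $\lambda$ may still depend on $c$.
\end{defn}

\begin{ex}\label{exs}
(a) Let $q<2$. Local regularity means that $h(F(a),F(b))\le C\mu(|a-b|)$ near each point. If this inequality holds on all of $U=\R^e$, then $F$ is uniformly regular: take $\lambda=1+\dist(0,F(c))$ and use $\mu(\lambda r)\le\lambda\mu(r)$.

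(b) Let $f:\R^e\to\R^{e\times d}$ have bounded derivatives of orders $0,\dots,N-1$, the last one with modulus $C\mu$. Let $T_af\in\J$ be its Taylor polynomial at $a$. By Taylor's formula, $F(a)=\{T_af\}$ is uniformly regular, with $\lambda=1$. In this case \eqref{di} is the equation $\D z=f(z)\D x$.

(c) Identify $\R^2$ with $\mathbf C$ and take $A,A'\in\mathbf C^d$ with $A'\ne0$. Let $F(a)$ consist of the Taylor polynomials at $a$ of the two branches of $\zeta\mapsto A+\zeta^{N+1/2}A'$, with $F(0)=\{A\}$. Following a branch along the segment $[a,b]$ shows that $F$ is locally regular for $\mu(r)=r$. It has no continuous selection near $0$. So, for every $q$, regular inclusions are more general than equations.
\end{ex}

Let $\Omega$ be the set of triples $\omega=(\xi,\nu,x)$ with $\xi\in U$, $\nu\in F(\xi)$ and $x\in\mathcal V^q$. Here is our main result.

\begin{thm}[global and maximal existence]\label{main}
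Let $q\ge1$ and let $F$ be locally $\mu$-regular on $U$, where
\begin{equation}\label{Dini}
\int_0^1\mu(r)\,r^{N-q-1}\,\D r<\infty.\tag{D}
\end{equation}
To each $\omega\in\Omega$ one can assign an interval $I$, of the form $[0,T]$ or $[0,T_*[$ with $T_*>0$, and a solution $(z,v)$ of \eqref{di} on $I$ with $v_0=\nu$, so that the following hold.
\begin{enumerate}
\item[(i)] If $F$ is uniformly $\mu$-regular, then $I=[0,T]$.
\item[(ii)] If $I\ne[0,T]$, then $z(I)$ is not precompact in $U$.
\item[(iii)] The velocity $v$ is càdlàg. For each compact interval $J\subseteq I$ there is $C$ such that, for every subdivision $\sigma$ of $J$ and every $0<r\le1$,
\[
\#\{[s,t]\in\sigma:|R_{s,t}|_r>C\mu^*(r)\}\le Cr^{-q}.
\]
\item[(iv)] The paths $\mathbf 1_I$ and $(z,v)\mathbf 1_I$ are measurable functions of $\omega$.
\end{enumerate}
\end{thm}

\begin{rk}\label{holder}
Regularity $\mathrm{Lip}(\gamma)$, for $N-1<\gamma\le N$, corresponds to $\mu(r)=r^{\gamma+1-N}$. Then \eqref{Dini} reads $\gamma>q-1$, and $\mu^*\le C\mu$. Since $R$ is bounded on $J$, item (iii) says that $R^w$ has finite weak $q/(\gamma+1-|w|)$-variation. In other words $Y$ is a càdlàg path controlled by $x$, and the limit in \eqref{sol} is the usual rough integral of $v_t(z_t)$.
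\end{rk}

With Example \ref{exs}(a) we obtain the following statement in the Young regime.

\begin{cor}[Young inclusions]\label{young}
Let $1\le q<2$ and let $F$ map $\R^e$ to the nonempty closed subsets of $\R^{e\times d}$, with
\[
h(F(a),F(b))\le H\mu(|a-b|),\qquad\int_0^1\mu(r)r^{-q}\,\D r<\infty .
\]
Then \eqref{di} has a solution on $[0,T]$, measurable in $(\xi,\nu,x)$, with càdlàg velocity started at $\nu$. If $\mu(r)=r^\gamma$ with $q-1<\gamma\le1$, then $V_{q/\gamma,\infty}(v,[0,T])<\infty$.
\end{cor}

Taking for $\nu$ a Borel selection of $F(\xi)$, we recover \cite[Th.\,I.1.3]{Ben}. The corollary also covers $\mu(r)=r^{q-1}(\log1/r)^{-1-\epsilon}$ near $0$, which is not Hölder of any order $\gamma>q-1$. The next theorem shows that one cannot go further.

\begin{thm}[necessity of the Dini condition]\label{sharp}
Let $q>1$ be noninteger and let $\mu$ be a modulus for which \eqref{Dini} fails. For some $d=e$, there are a single-valued uniformly $\mu$-regular map $F$ on $\R^e$, a point $\xi$ and $x\in\mathcal V^q$ such that \eqref{di} has no solution on any interval.
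\end{thm}

We do not claim necessity for integer $q$. As in \cite{Ben}, we also do not claim that the solution is adapted when $x$ is random.

\subsection{Selections at the critical exponent}
A $\gamma$-Hölder compact-valued map on an interval has selections of finite $p$-variation for every $p>1/\gamma$. This was proved in \cite{BBC} as a partial answer to a question of Chistyakov and Galkin \cite[Rk.\,8.1]{CG}, and it leaves the exponent $p=1/\gamma$ open. The counterexamples of \cite[Prop.\,8.2]{CG} and \cite{IDKO} exclude continuous or Hölder selections; the following one also excludes selections with jumps.

\begin{thm}\label{sel}
For every $0<\gamma<1$ there is a $\gamma$-Hölder map $\Phi$ from $[0,T]$ to the nonempty compact subsets of $\R^2$ such that, on every nondegenerate compact interval $J\subseteq[0,T]$, every selection $f$ of $\Phi$ satisfies $V_{1/\gamma}(f,J)=\infty$.
\end{thm}

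The dimension is minimal, since $\max\Phi$ is a Hölder selection when the values lie in $\R$. As a consequence, weak variation cannot be replaced by variation in Corollary \ref{young}.

\begin{thm}\label{endpoint}
Let $1\le q<2$ and $q-1<\gamma\le1$, with $q/\gamma>1$. For some $d,e$, there are a compact-valued $\gamma$-Hölder map $F$ on $\R^e$, a point $\xi$ and $x\in\mathcal V^q$ such that the velocity of every solution of \eqref{di} has infinite $q/\gamma$-variation on every nondegenerate interval.
\end{thm}

\section{Rough integration from dyadic data}\label{s2}
In this section and the next we assume \eqref{Dini}. The product rule of $G$ gives $\Gamma_{gg'}=\Gamma_{g'}\Gamma_g$ and $\langle Y,gg'\rangle=\langle Y,g\rangle+\langle\Gamma_gY,g'\rangle$. Hence, for $s\le u\le t$,
\begin{align}
\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}&=\langle R_{s,u},x_{u,t}\rangle,\label{defect}\\
R_{s,t}&=R_{u,t}+\Gamma_{x_{u,t}}R_{s,u}.\label{cocycle}
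\end{align}
From $|g^w|\le\|g\|^{|w|}$ and $N\le q$ we get, with $C$ depending only on $d$ and $N$,
\begin{equation}\label{bounds}
|\langle Y,g\rangle|\le C|Y|_r\,r^N\big(1+(\|g\|/r)^q\big),\qquad\text{and}\qquad|\Gamma_gY|_r\le C|Y|_r\ \text{ if }\|g\|\le r .
\end{equation}

Let $D^n=\{k2^{-n}:0\le k\le2^n\}$ and $D=\bigcup_nD^n$. The \emph{order} of $t\in D\setminus\{0\}$ is the least $n$ with $t\in D^n$, and its \emph{ancestor} is $t^\flat=t-2^{-n}$. For $t\in[0,1]$ let $t_n=\max(D^n\cap[0,t])$. For $n\ge1$, either $t_n=t_{n-1}$, or $t_n$ has order $n$ and ancestor $t_{n-1}$.

For $0<\eta\le1$ let
\[
\E_\eta=\{x:[0,1]\to G:\ x_0=1,\ \|x_{s,t}\|\le\eta|t-s|^{1/q}\text{ for all }s,t\}.
\]
By the Arzelà--Ascoli theorem, this set is compact in uniform distance. We write
\[
r_n=\eta2^{-n/q},\qquad\beta_n=r_n^N\mu(r_n),\qquad\text{so that}\qquad\sum_{n\ge0}2^n\beta_n=\eta^q\theta(\eta)<\infty .
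\]
Our integrands have jumps and there is no room in the exponents, so we prove directly the version of the sewing lemma that we need.

\begin{thm}\label{sew}
Let $x\in\E_\eta$, let $z:[0,1]\to\R^e$ be continuous and let $Y:[0,1]\to\Y$. Assume that
\begin{enumerate}
\item[(a)] $Y_{t_n}\to Y_t$ and $|R_{t_{n-1},t_n}|_{r_n}\le C\mu(r_n)$, for all $t\in[0,1]$ and $n\ge1$;
\item[(b)] $\sum_{[s,t]\in D^n}|z_{s,t}-\Xi_{s,t}|\to0$ as $n\to\infty$.
\end{enumerate}
Then, along arbitrary subdivisions $\sigma$ of $[0,1]$,
\begin{equation}\label{abs}
\lim_{|\sigma|\to0}\sum_{[s,t]\in\sigma}|z_{s,t}-\Xi_{s,t}|=0 .
\end{equation}
\end{thm}

\begin{proof}
For $s<t$ set
\[
Z^n_t=\sum_{[a,b]\in D^n}\Xi_{a\wedge t,b\wedge t},\qquad L_n(s,t)=\Xi_{s_n,t}-\Xi_{s_n,s}.
\]
The path $Z^n$ is continuous. We have $Z^n_t\to z_{0,t}$ by (b), because $z_{t_n,t}$ and $\Xi_{t_n,t}$ tend to $0$. By (a), $L_n(s,t)\to\Xi_{s,t}$. Moreover
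\begin{equation}\label{cell}
Z^n_{s,t}=L_n(s,t)\qquad\text{if }\ ]s,t[\,\cap D^n=\emptyset,
\end{equation}
which is always the case for $n=0$. Therefore, with $\ell_n=L_n-L_{n-1}$,
\[
z_{s,t}-\Xi_{s,t}=\sum_{n\ge1}\Delta_n(s,t),\qquad\Delta_n(s,t)=Z^n_{s,t}-Z^{n-1}_{s,t}-\ell_n(s,t).
\]
Applying \eqref{defect} twice gives
\[
\ell_n(s,t)=\langle R_{s_{n-1},s_n},x_{s_n,t}\rangle-\langle R_{s_{n-1},s_n},x_{s_n,s}\rangle .
\]
Both increments of $x$ have norm at most $r_n(1+2^n(t-s))^{1/q}$. By (a) and \eqref{bounds},
\[
|\ell_n(s,t)|\le C\beta_n\big(1+2^n(t-s)\big).
\]
The points of $D^n$ cut $[s,t]$ into at most $2+2^n(t-s)$ pieces, each of length at most $2^{-n}$. By \eqref{cell}, $Z^n_{s,t}-Z^{n-1}_{s,t}$ is the sum of $\ell_n$ over these pieces. It follows that $|\Delta_n(s,t)|\le C\beta_n(1+2^n(t-s))$, and that $\Delta_n(s,t)=0$ unless $]s,t[$ meets $D^n$. The latter happens for at most $2^n$ intervals of $\sigma$, so
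\[
\sum_{[s,t]\in\sigma}|\Delta_n(s,t)|\le C2^n\beta_n .
\]
This bound is summable in $n$ and independent of $\sigma$. For fixed $n$ the left side has at most $2^n$ nonzero terms. They tend to $0$ uniformly as $|\sigma|\to0$, because $Z^n$, $Z^{n-1}$ and the finitely many paths $\Xi_{a,\cdot}$, $a\in D^n$, are uniformly continuous. Dominated convergence gives \eqref{abs}.
\end{proof}

\section{Proof of the existence result}\label{s3}
We first solve the inclusion in the unit ball for a small Hölder signal, in Subsection \ref{ss1}. Two estimates used there are proved in Subsection \ref{ss2}. In Subsection \ref{ss3} we rescale and glue these local solutions.

\subsection{Restricted case}\label{ss1}
Fix $H,M\ge1$. In this subsection and the next, constants depend only on $H,M,q,d,e,\mu$.

\begin{prop}\label{local}
There is $\eta=\eta(H,M)\in\,]0,1]$ with the following property. Let $F$ be $(\mu,H)$-regular on $\BB$, and let
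\[
\Omega_0=\{(\xi,\nu,x):|\xi|\le1/2,\ \nu\in F(\xi),\ |\nu|\le M,\ x\in\E_\eta\}.
\]
There is a measurable map which assigns to each $\omega\in\Omega_0$ a $1/q$-Hölder path $z:[0,1]\to\BB$ and a càdlàg path $v:[0,1]\to\J$ such that $(z_0,v_0)=(\xi,\nu)$, $v_t\in F(z_t)$ for all $t$, \eqref{abs} holds, and
\begin{equation}\label{osc}
|R_{s,t}|_{r_n}\le C\mu^*(r_n)\qquad\text{whenever }s<t\text{ and }\ ]s,t]\cap D^n=\emptyset .
\end{equation}
\end{prop}

Let $\mathcal A=\BB\times\{P\in\J:|P|\le M+1\}$. The next lemma describes one step of the construction. It is proved in Subsection \ref{ss2}.

\begin{lem}\label{step}
There is $C_0$ with the following property. Let $(a,P)\in\mathcal A$, $0<r\le1$, $\|g\|\le r$, and let $b\in\R^e$ satisfy $|b-a-\langle Y(a,P),g\rangle|\le r^N$. Then
\begin{equation}\label{st1}
|b-a|\le C_0r .
\end{equation}
If moreover $b\in\BB$ and $Q\in\J$ satisfies \eqref{W}, then
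\begin{equation}\label{st2}
|Q-P|\le C_0\mu(r),\qquad|Y(b,Q)-\Gamma_gY(a,P)|_r\le C_0\mu(r).
\end{equation}
\end{lem}

Put $C_1=C_0\,\#\W$. By \eqref{Dini}, $\theta(\eta)\to0$ as $\eta\to0$. We can thus fix $\eta$ so that
\begin{equation}\label{eta}
C_1\theta(\eta)\le1,\qquad C_0\sum_{n\ge0}r_n\le\tfrac12 .
\end{equation}
In particular $C_0\sum_n\mu(r_n)\le1$. The numbers $\varepsilon_n=C_12^{-n}\sum_{k>n}2^k\beta_k$ then satisfy
\begin{equation}\label{eps}
\varepsilon_n\le r_n^q\le r_n^N,\qquad2\varepsilon_n+C_1\beta_n\le\varepsilon_{n-1},\qquad2^n\varepsilon_n\to0 .
\end{equation}

\begin{defn}[skeleton]
Let $\omega\in\Omega_0$. A skeleton on $D^m$ is a family $(z_t,v_t)_{t\in D^m}$ of elements of $\mathcal A$ such that
\begin{enumerate}
\item[(S1)] $(z_0,v_0)=(\xi,\nu)$, and $v_t\in F(z_t)$ for all $t$;
\item[(S2)] for $t\ne0$, \eqref{W} holds with $(a,P)=(z_{t^\flat},v_{t^\flat})$ and $(b,Q)=(z_t,v_t)$;
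\item[(S3)] $|z_{s,t}-\Xi_{s,t}|\le\varepsilon_n$ for all $n\le m$ and $[s,t]\in D^n$.
\end{enumerate}
A skeleton on $D$ is an element of $\mathcal A^D$ whose restriction to each $D^m$ is a skeleton.
\end{defn}

\begin{prop}[existence of finite skeletons]\label{finite}
Every $\omega\in\Omega_0$ has a skeleton on every $D^m$.
\end{prop}

\begin{proof}
Start from $(\xi,\nu)$ and go through $D^m$ in increasing order. Let $t\ne0$. Suppose that elements of $\mathcal A$ have been chosen at all earlier points, and that all conditions involving only those points hold. With $t'=t-2^{-m}$, define $z_t=z_{t'}+\Xi_{t',t}$.

We check (S3) for the intervals $[s,t]\in D^n$ ending at $t$, by descending induction on $n$. Note that it does not involve $v_t$. For $n=m$ its left side is zero. Let $[s,t]\in D^{n-1}$ have midpoint $u$, so that $u$ has order $n$ and $u^\flat=s$. As $u<t$ and $\varepsilon_n\le r_n^N$, Lemma \ref{step} applies to $(z_s,v_s)$ and $(z_u,v_u)$, with $g=x_{s,u}$ and $r=r_n$. It gives $|R_{s,u}|_{r_n}\le C_0\mu(r_n)$. By \eqref{defect} and \eqref{eps},
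\[
|z_{s,t}-\Xi_{s,t}|\le2\varepsilon_n+|\langle R_{s,u},x_{u,t}\rangle|\le2\varepsilon_n+C_1\beta_n\le\varepsilon_{n-1}.
\]

Now consider the chain $t,t^\flat,t^{\flat\flat},\dots,0$. Its nonzero members have distinct orders. Summing \eqref{st1} along it gives $|z_t-\xi|\le C_0\sum_nr_n\le1/2$, so $z_t\in\BB$. By regularity of $F$ we can then choose $v_t\in F(z_t)$ satisfying (S2). Summing the first inequality of \eqref{st2} along the same chain gives $|v_t-\nu|\le C_0\sum_n\mu(r_n)\le1$. Hence $(z_t,v_t)\in\mathcal A$, which completes the induction.
\end{proof}

\begin{prop}[measurable choice of a skeleton]\label{borel}
There is a Borel map $\Omega_0\to\mathcal A^D$ which assigns to each $\omega$ a skeleton on $D$.
\end{prop}

\begin{proof}
The graph of $F$ is closed. Indeed, if $P_k\in F(a_k)$ and $(a_k,P_k)\to(a,P)$, then \eqref{W} provides $Q_k\in F(a)$ with $Q_k-P_k\to0$, so $P\in F(a)$. Consequently $\Omega_0$ is a compact metric space, as is $\mathcal A^D$, and (S1)--(S3) are closed conditions on $\Omega_0\times\mathcal A^D$.

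For fixed $\omega$, the elements of $\mathcal A^D$ which restrict to a skeleton on $D^m$ form a compact set, nonempty by Proposition \ref{finite}. These sets decrease with $m$, so $\omega$ has a skeleton on $D$. We conclude by \ref{section}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Take the skeleton given by Proposition \ref{borel}. By Lemma \ref{step}, for all $t\in[0,1]$ and $n\ge1$,
\begin{equation}\label{chain}
|z_{t_{n-1},t_n}|\le C_0r_n,\qquad|v_{t_{n-1},t_n}|\le C_0\mu(r_n),\qquad|R_{t_{n-1},t_n}|_{r_n}\le C_0\mu(r_n).
\end{equation}
So the càdlàg step functions $t\mapsto(z_{t_n},v_{t_n})$ converge uniformly. Their limit $(z,v)$ extends the skeleton, is càdlàg, and is measurable in $\omega$. It takes values in the graph of $F$, which is closed.

If $2^{-n-1}<t-s\le2^{-n}$, then $s_n$ and $t_n$ are equal or consecutive in $D^n$. By (S3), \eqref{st1} and \eqref{chain}, we get $|z_{s,t}|\le C_0r_n+2C_0\sum_{k>n}r_k\le C|t-s|^{1/q}$.

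Hypothesis (a) of Theorem \ref{sew} follows from \eqref{chain} and the continuity of $Y(\cdot,\cdot)$. Hypothesis (b) follows from (S3) and $2^n\varepsilon_n\to0$. This gives \eqref{abs}. Estimate \eqref{osc} is deduced from \eqref{chain} below.
\end{proof}

\subsection{Estimates on velocity}\label{ss2}
\begin{proof}[Proof of Lemma \ref{step}]
The map $Y$ is bounded on $\mathcal A$ and $|g^w|\le r$ for $w\in\W$, whence \eqref{st1}. Then \eqref{W} gives
\[
|\nabla^k(Q-P)(b)|\le Cr^{N-1-k}\mu(r),\qquad0\le k<N .
\]
Expanding the polynomial $Q-P$ at $b\in\BB$, we get $|Q-P|\le C\mu(r)$. In particular $|Q|\le C$. Since $P^w(b)$ is a polynomial function of the derivatives of $P$ at $b$ of order less than $|w|$,
\begin{equation}\label{jet}
|Q^w(b)-P^w(b)|\le Cr^{N-|w|}\mu(r),\qquad w\in\W .
\end{equation}

It remains to expand $P^w(b)$. This is the classical Euler estimate \cite[Ch.\,10]{FV}, applied to the fixed field $P$. Let $\tilde P=\chi P$, where $\chi$ is a fixed smooth compactly supported function equal to $1$ near $\BB$. Let $c:[0,1]\to\R^d$ be a Lipschitz path of length at most $r$ with signature $g$, and solve the ordinary equation $\D y=\tilde P(y)\D c$ with $y_0=a$. For every word $w$ we have $\D\tilde P^w(y)=\sum_i\tilde P^{iw}(y)\D c^i$. Iterating this identity gives, for $0\le|w|\le N$,
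\begin{equation}\label{taylor}
\Big|\tilde P^w(y_1)-\sum_{0\le|w'|\le N-|w|}P^{w'w}(a)g^{w'}\Big|\le Cr^{N-|w|+1},
\end{equation}
because the remainder is a finite sum of iterated integrals of order $N-|w|+1$ with bounded integrands. For the empty word, \eqref{taylor} and the hypothesis on $b$ give $|y_1-b|\le Cr^N$. For $w\in\W$, the map $\tilde P^w$ is $C$-Lipschitz and agrees with $P^w$ at $b$. Therefore
\[
|P^w(b)-(\Gamma_gY(a,P))^w|\le Cr^N+Cr^{N-|w|+1}\le Cr^{N-|w|}\mu(r).
\]
Adding \eqref{jet} proves \eqref{st2}.
\end{proof}

\begin{proof}[Proof of estimate \eqref{osc}]
For any $t\in[0,1]$, since $Y_{t_k}\to Y_t$, we have the telescoping sum
\[
R_{t_n,t}=\sum_{k>n}\Gamma_{x_{t_k,t}}R_{t_{k-1},t_k}.
\]
For $k>n$ we have $\|x_{t_k,t}\|\le r_k$ and $|\cdot|_{r_n}\le|\cdot|_{r_k}$. So \eqref{bounds} and \eqref{chain} give $|R_{t_n,t}|_{r_n}\le C\mu^*(r_n)$. If $]s,t]$ misses $D^n$, then $s_n=t_n$ and $\|x_{s,t}\|\le r_n$. By \eqref{cocycle}, $R_{s,t}=R_{t_n,t}-\Gamma_{x_{s,t}}R_{s_n,s}$, and \eqref{osc} follows.
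\end{proof}

\subsection{General case}\label{ss3}
We now prove Theorem \ref{main}.
\smallskip

\emph{Charts.} If $\bar P=\lambda^{-1}P(c+\lambda\,\cdot)$, induction on $|w|$ gives $Y(a,\bar P)=\lambda^{-1}Y(c+\lambda a,P)$. So passing from $F_{c,\lambda}$ back to $F$ multiplies $z_{s,t}$, $\Xi_{s,t}$ and $R_{s,t}$ by $\lambda$. It preserves \eqref{abs}, and it preserves \eqref{osc} up to the constant.

Choose countably many $c_j,\lambda_j,H_j$ such that $F_j=F_{c_j,\lambda_j}$ is $(\mu,H_j)$-regular and the open balls $B(c_j,\lambda_j/2)$ cover $U$. If $F$ is uniformly regular, take all $H_j$ equal. Let $j(a)$ be the index of the first of these balls which contains $a$. The function $j$ is Borel and bounded on compact subsets of $U$.

By \eqref{W} with $a=0$, every value of $F_j$ contains a jet of norm at most $M_j$, where the integer $M_j\ge1$ depends on $j$ only through $H_j$. By \ref{section} this jet can be chosen in a Borel way. Undoing the scaling, we get a Borel selection $\phi$ of $F$ such that $\phi(a)$ has norm at most $M_{j(a)}$ in the chart $j(a)$.

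For $P\in F(a)$, let $M(a,P)$ be the least integer which bounds both $M_{j(a)}$ and the norm of $P$ in the chart $j(a)$. Let $\eta_{a,P}=\eta(H_{j(a)},M(a,P))$. For $y\in\E_{\eta_{a,P}}$, apply Proposition \ref{local} in that chart and undo the scaling. This gives a path $S(a,P,y)$ on $[0,1]$, started at $(a,P)$, with values in the graph of $F$. Only countably many pairs $(j,M)$ occur, so $S$ is measurable.
\smallskip

\emph{Change of time.} Let $\omega=(\xi,\nu,x)\in\Omega$. Set $\kappa(t)=t+V_q(x,[0,t])^q$ and $L=\kappa(T)$. By \ref{group}, $\kappa$ is an increasing homeomorphism onto $[0,L]$, and $\|x_{s,t}\|^q\le\kappa(t)-\kappa(s)$. The path $\hat x_u=x_{\kappa^{-1}(u\wedge L)}$, $u\ge0$, is thus $1/q$-Hölder with constant at most $1$.
\smallskip

\emph{Gluing.} Put $\tau_0=0$ and $(\xi_0,\nu_0)=(\xi,\nu)$, and define recursively
\begin{gather*}
\eta_i=\eta_{\xi_i,\nu_i},\qquad\tau_{i+1}=\tau_i+\eta_i^q,\qquad y^{(i)}_u=\hat x_{\tau_i,\tau_i+u\eta_i^q}\quad(0\le u\le1),\\
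(z^{(i)},v^{(i)})=S(\xi_i,\nu_i,y^{(i)}),\qquad\xi_{i+1}=z^{(i)}_1,\qquad\nu_{i+1}=\phi(\xi_{i+1}).
\end{gather*}
This makes sense because $y^{(i)}\in\E_{\eta_i}$. Let $I=\{t\in[0,T]:\kappa(t)<\sup_i\tau_i\}$, and set
\[
(z_t,v_t)=(z^{(i)},v^{(i)})\big((\kappa(t)-\tau_i)/\eta_i^q\big)\qquad\text{when }\tau_i\le\kappa(t)<\tau_{i+1}.
\]
A compact interval $J\subseteq I$ meets finitely many pieces. So on $J$ the path $z$ is continuous with finite $q$-variation, $v$ is càdlàg, and $v_t\in F(z_t)$. Property \eqref{abs} holds on each closed piece, since $\Xi_{s,t}$ does not involve $v_t$. In a subdivision of $J$, a bounded number of intervals contain a junction in their interior. Their contribution to \eqref{abs} tends to $0$ with the step, as $z$ and $x$ are continuous and $v$ is bounded. Hence \eqref{abs} holds on $J$, and $(z,v)$ is a solution.
\smallskip

\emph{Items (i) and (ii).} For $i\ge1$ we have $\eta_i=\eta(H_j,M_j)$ with $j=j(\xi_i)$. If $F$ is uniformly regular, these numbers are all equal, so $\tau_i\to\infty$ and $I=[0,T]$. In general, if $I\ne[0,T]$, then $\sup_i\tau_i\le L$. In that case all $\xi_i$ belong to $z(I)$ and $\eta_i\to0$. So $j$ is unbounded on $z(I)$, which is therefore not precompact in $U$.
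\smallskip

\emph{Item (iii).} Let $0<r\le1$. For each piece meeting $J$, let $n_i\ge0$ be the least integer with $\eta_i2^{-n_i/q}\le r$, so that $2^{n_i}\le2r^{-q}$. Mark the points of $\tau_i+\eta_i^qD^{n_i}$. There are at most $Cr^{-q}$ marked points in all, and they include the junctions. Thus, for all but $Cr^{-q}$ intervals $[s,t]\in\sigma$, the set $]\kappa(s),\kappa(t)]$ contains no marked point. For these intervals \eqref{osc} gives $|R_{s,t}|_r\le C\mu^*(r)$, because $|\cdot|_r$ is nonincreasing in $r$ and $\mu^*$ is nondecreasing.
\smallskip

\emph{Item (iv).} By continuity of $x$, the supremum defining $\kappa(t)$ can be restricted to rational subdivisions, so $\kappa(t)$ is measurable in $\omega$. So is $\kappa^{-1}(u\wedge L)$, which is at most $t$ exactly when $u\wedge L\le\kappa(t)$. All the objects above are obtained from these by applying $S$ and $\phi$, by distinguishing countably many measurable cases, and by evaluating right-continuous paths at measurable times. By \ref{section} they are measurable. Theorem \ref{main} is proved.\qed

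\section{Other proofs}\label{s4}
\subsection{Necessity of the Dini condition}
\begin{proof}[Proof of Theorem \ref{sharp}]
We construct a divergent Stieltjes integral and then encode it in an equation. Let $\psi(r)=r^{N-1}\mu(r)$, so that $\psi(\lambda r)\le\lambda^N\psi(r)$ for $\lambda\ge1$. With $r_n=2^{-n/q}$ and $a_n=\psi(r_n)-\psi(r_{n+1})\ge0$, set
\[
A_t=\sum_{n\ge0}a_n\cos(2\pi2^nt),\qquad B_t=\sum_{n\ge0}r_n\sin(2\pi2^nt).
\]
If $2^{-n-1}<|t-s|\le2^{-n}$, then, using $a_k\le\psi(r_k)\le2^{(n-k)N/q}\psi(r_n)$ for $k\le n$, and $N<q$,
\begin{equation}\label{modA}
|A_{s,t}|\le2\pi\sum_{k\le n}a_k2^{k-n}+2\psi(r_{n+1})\le C\psi(|t-s|^{1/q}).
\end{equation}
As $A$ is bounded, the last bound also holds for $|t-s|>1$. The same splitting shows that $B$ is $1/q$-Hölder.

We claim that for every integer $l\ge0$,
\begin{equation}\label{div}
\sum_{[s,t]\in D^m,\ t\le2^{-l}}A_sB_{s,t}\longrightarrow+\infty\qquad(m\to\infty).
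\end{equation}
The terms $n<l$ of the two series are smooth. By summation by parts, deleting them changes the sum by a quantity bounded in $m$. The remaining series are $2^{-l}$-periodic, so their sum over $[0,2^{-l}]$ is $2^{-l}$ times their sum over $[0,1]$. The sines with $n\ge m-1$ vanish on $D^m$. For $n\le m-2$ and any $k\ge0$, orthogonality of characters gives
\[
\sum_{[s,t]\in D^m}\cos(2\pi2^ks)\big(\sin(2\pi2^nt)-\sin(2\pi2^ns)\big)=\mathbf 1_{k=n}\,2^{m-1}\sin(2\pi2^{n-m})\ge\mathbf 1_{k=n}\,2^{n+1}.
\]
So the sum in \eqref{div} is at least $2^{1-l}\sum_{n=l}^{m-2}2^nr_na_n-C$. Since \eqref{Dini} fails and $2^nr_n$ grows geometrically,
\[
\infty=\theta(1)=\sum_n2^nr_n\psi(r_n)=\sum_ka_k\sum_{n\le k}2^nr_n\le C\sum_k2^kr_ka_k .
\]
This proves \eqref{div}.

By \ref{assouad} there is a path $y:[0,T]\to\R^k$ with $|y_{s,t}|$ comparable to $|t-s|^{1/q}$. By \eqref{modA}, $|A_{s,t}|\le C\psi(|y_{s,t}|)$. So \ref{whitney} gives a function $f$ on $\R^k$ with $f(y_t)=A_t$, whose derivatives of orders $1,\dots,N-1$ vanish along $y$. Let $d=e=k+1$. For $a=(a',a'')\in\R^k\times\R$, put
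\[
\tilde f(a)=\operatorname{diag}(1,\dots,1,f(a')),\qquad F(a)=\{T_a\tilde f\}.
\]
The map $F$ is uniformly $\mu$-regular by Example \ref{exs}(b). Let $x\in\mathcal V^q$ be a lift of $(y,B)$, given by \ref{lift}, and let $\xi=(y_0,0)$.

Suppose that $(z,v)$ is a solution on some $[0,2^{-l}]$. The first $k$ rows of each jet $v_s$ are constant, so the first $k$ components of $v_s^w$ vanish for $|w|\ge2$. Hence the first $k$ components of $\Xi_{s,t}$ form the vector $y_{s,t}$, and $z'=y$ by \eqref{sol}. It follows that $v_s$ is the constant polynomial $\operatorname{diag}(1,\dots,1,A_s)$. The last component of $\Xi_{s,t}$ is then $A_sB_{s,t}$, and \eqref{div} contradicts \eqref{sol}.
\end{proof}

\subsection{Selection results}
The map of Theorem \ref{sel} is a sum of rotating regular polygons. As a set, each polygon moves little, since it soon returns to its position. A selection must either follow a vertex, which travels far, or jump between vertices. We show that it has to jump at every small scale, and that the costs of these jumps add up.

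\begin{proof}[Proof of Theorem \ref{sel}]
Let $p=1/\gamma>1$ and identify $\R^2$ with $\mathbf C$. For $n\ge1$ set
\[
\epsilon_n=8^{-n^2},\qquad\delta_n=\epsilon_n^p,\qquad\rho_n=8^n\epsilon_n .
\]
Since $\rho_{n+1}=8^{-n}\epsilon_n$, we have $\sum_{k>n}\rho_k\le2\rho_{n+1}\le\epsilon_n/4$. Define
\[
\zeta_{n,j}(t)=\rho_n\exp\Big(2\pi\mathrm i\,\frac{j+t/\delta_n}{8^n}\Big),\qquad
\Phi(t)=\Big\{\sum_{n\ge1}\zeta_{n,j_n}(t):\ j_n\in\mathbf Z/8^n\mathbf Z\Big\}.
\]
The set $\Phi(t)$ is compact, as a continuous image of a product of finite sets. We call $(j_n)_n$ an \emph{address} of the corresponding point.
\smallskip

\emph{Hölder continuity.} The vertices $\zeta_{n,j}$ move at speed $2\pi\epsilon_n^{1-p}$, and the $n$-th polygon is $\delta_n$-periodic as a set. Hence
\[
h(\Phi(s),\Phi(t))\le2\pi\sum_n\min\big(\epsilon_n,\epsilon_n^{1-p}|t-s|\big)\le C|t-s|^{1/p}.
\]
For the last step, split the sum according to whether $\epsilon_n\le|t-s|^{1/p}$. Both parts are dominated by geometric series, because $p>1$.
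\smallskip

\emph{Changing address forces a jump.} On the circle of radius $\rho_n$, an angle $2\pi K8^{-n}$ with $0\le K\le8^n/2$ subtends a chord of length at least $4K\epsilon_n$. So two points of $\Phi(t)$ whose addresses first differ at index $k$ are at distance at least $4\epsilon_k-\epsilon_k/2>3\epsilon_k$. In particular addresses are unique.

Let $f$ be a selection on $J$, with address $j(t)$, and set
\[
o(t)=\limsup_{s\to t,\ s\in J}|f_{s,t}|,\qquad S_n=\{t\in J:o(t)>\epsilon_n\}.
\]
Let $t\notin S_n$. For $s$ near $t$ we have $|f_{s,t}|<2\epsilon_n$. By uniform convergence of the series, $f_s$ is also within $\epsilon_n$ of the point of $\Phi(t)$ with address $j(s)$. That point is then within $3\epsilon_n$ of $f_t$, so $j_k(s)=j_k(t)$ for $k\le n$. Thus $(j_1,\dots,j_n)$ is constant on every interval which misses $S_n$.
\smallskip

\emph{Keeping the address forces a large increment.} Fix $K\ge1$. Let $[s,t]\subseteq J$ have length $K\delta_n$ and miss $S_n$. For $n$ large enough, depending only on $K$ and $p$,
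\begin{equation}\label{follow}
|f_{s,t}|\ge4K\epsilon_n-2\pi K\delta_n\sum_{k<n}\epsilon_k^{1-p}-\frac{\epsilon_n}2>K\epsilon_n .
\end{equation}
Indeed, $\delta_n\sum_{k<n}\epsilon_k^{1-p}=\epsilon_n\sum_{k<n}(\epsilon_n/\epsilon_k)^{p-1}$, and the last sum tends to $0$.
\smallskip

\emph{Counting.} Suppose that $\Lambda=V_p(f,J)^p$ is finite, and choose $K$ with $\Lambda K^{1-p}\le|J|/2$. Place in $J$ a row of $\lfloor|J|/(K\delta_n)\rfloor$ adjacent closed intervals of length $K\delta_n$. By \eqref{follow}, at most $\Lambda(K\epsilon_n)^{-p}\le|J|/(2K\delta_n)$ of them miss $S_n$. A point belongs to at most two of these intervals, so
\begin{equation}\label{many}
\liminf_n\ \epsilon_n^p\,\#S_n\ge\frac{|J|}{4K}>0 .
\end{equation}
On the other hand, using disjoint small intervals next to finitely many points shows that $\sum_{t\in J}o(t)^p\le\Lambda$. By dominated convergence,
\[
\epsilon_n^p\,\#S_n=\sum_{t\in J}\epsilon_n^p\,\mathbf 1_{o(t)>\epsilon_n}\longrightarrow0,
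\]
which contradicts \eqref{many}.
\end{proof}

To turn this example into an inclusion, we need to extend a Hölder set-valued map from a nonconvex set. Extension theorems of this kind are classical for convex values \cite[Ch.\,1]{BL}. We give a proof in the form we need, and claim no novelty for the method.

\begin{lem}[extension]\label{ext}
Let $E\subseteq\R^k$ be nonempty and compact, and let $0<\gamma\le1$. A $\gamma$-Hölder map $\Psi$ from $E$ to the nonempty compact subsets of $\R^2$ has an extension to $\R^k$ with the same properties.
\end{lem}

\begin{proof}
Choose $H>0$ such that $\Psi$ is $1$-Lipschitz for the distance $\rho(a,b)=H|a-b|^\gamma$. Set
\[
\delta(b)=\rho(b,E),\quad m(b,u)=\min_{a\in E}\big(\dist(u,\Psi(a))+2\rho(a,b)\big),\quad
\tilde\Psi(b)=\{u:m(b,u)\le6\delta(b)\}.
\]
The set $\tilde\Psi(b)$ is nonempty and compact, and it equals $\Psi(b)$ for $b\in E$. Let $a$ attain the minimum, and let $a'\in E$ be nearest to $b$. Then
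\[
m(b,u)\le\dist(u,\Psi(a'))+2\delta(b)\le\dist(u,\Psi(a))+\rho(a,b)+3\delta(b),
\]
so $\rho(a,b)\le3\delta(b)$. Thus $\tilde\Psi(b)$ contains the closed neighbourhood of $\Psi(a)$ of radius $6\delta(b)-2\rho(a,b)\ge0$, and
\[
\dist(u,\tilde\Psi(b))\le\big(m(b,u)-6\delta(b)\big)^+ .
\]
The right side is $8$-Lipschitz in $b$ for $\rho$, and it vanishes at $b'$ when $u\in\tilde\Psi(b')$. Hence $h(\tilde\Psi(b),\tilde\Psi(b'))\le8\rho(b,b')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
Let $\Phi$ be given by Theorem \ref{sel} for the exponent $\gamma/q<1$. Let $y:[0,T]\to\R^k$ be as in \ref{assouad}, with $y_t=t$ if $q=1$. The map $\Psi(y_t)=\Phi(t)$ is $\gamma$-Hölder on the range of $y$. Extend it to $\tilde\Psi$ by Lemma \ref{ext}. With $d=k+1$ and $e=k+2$, set
\[
F(a',a'')=\left\{\begin{pmatrix}\mathrm{Id}_k&0\\0&u\end{pmatrix}:u\in\tilde\Psi(a')\right\},\qquad x_t=(y_t,t),\qquad\xi=(y_0,0).
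\]
The first $k$ components of any solution are equal to $y$. So the lower right block of its velocity is a selection of $\Phi$, and has infinite $q/\gamma$-variation on every nondegenerate interval.
\end{proof}

\appendix
\section{Classical results used in the proofs}\label{apx}
The signature of a Lipschitz path $c:[0,1]\to\R^d$ has coordinates $g^\emptyset=1$ and
\[
g^{i_1\dots i_k}=\int_{u_1<\dots<u_k}\D c^{i_1}_{u_1}\cdots\D c^{i_k}_{u_k},\qquad1\le k\le N .
\]

\begin{prop}[{\cite[\S\,7.5 and Prop.\,5.8]{FV}}]\label{group}
Signatures form a group $G$ for the product $(gg')^w=\sum_{w=w_1w_2}g^{w_1}(g')^{w_2}$. Among the paths with signature $g$ there is one of minimal length $\|g\|$, and $|g^w|\le\|g\|^{|w|}$. The distance $\|g^{-1}g'\|$ induces the topology of coordinates, and its closed balls are compact. For $x\in\mathcal V^q$, the function $(s,t)\mapsto V_q(x,[s,t])^q$ is continuous and superadditive.
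\end{prop}

\begin{prop}[measurability]\label{section}
Let $X,X'$ be compact metric spaces. A closed subset of $X\times X'$ which projects onto $X$ contains the graph of a Borel map $X\to X'$. Also, if a right-continuous path $y$ in a separable metric space and a time $\tau$ depend measurably on a parameter, then so does $y_\tau$.
\end{prop}

The first statement is a case of the Kuratowski--Ryll-Nardzewski theorem \cite[Th.\,8.1.3]{AF}. The second follows by approximating $\tau$ from above by times with countably many values.

\begin{thm}[{\cite{Ass}}]\label{assouad}
For $q>1$ there are $k$, $C$ and $y:[0,T]\to\R^k$ such that $C^{-1}|t-s|^{1/q}\le|y_{s,t}|\le C|t-s|^{1/q}$ for all $s,t$.
\end{thm}

\begin{thm}[{Whitney--Glaeser; see \cite[Ch.\,VI]{Ste}}]\label{whitney}
Let $\mu$ be a modulus, and let $f$ be a real function on a compact set $E\subseteq\R^k$ with $|f(a)-f(b)|\le C|a-b|^{N-1}\mu(|a-b|)$. Then $f$ extends to a function of class $C^{N-1}$ on $\R^k$ with bounded derivatives of orders $0,\dots,N-1$, such that $\nabla^{N-1}f$ has modulus $C'\mu$ and the derivatives of orders $1,\dots,N-1$ vanish on $E$.
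\end{thm}

\begin{thm}[{\cite{LV}}]\label{lift}
If $q>1$ is not an integer, every $1/q$-Hölder path in $\R^d$ is the first level of a $1/q$-Hölder path in $G$.
\end{thm}

\end{document}
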